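\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\MM}{{\cal M}}
\newcommand{\VV}{{\cal V}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oF}{{\mathbb F}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bS}{{\bf S}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\thm}[2]{\vspace{4mm}\noindent{\bf #1.} {\it #2}}
\newcommand{\pf}{\vspace{3mm}\noindent{\bf Proof.}\ }
\newcommand{\bx}{\hspace*{\fill}\rule{4pt}{8pt}\par\addvspace{4mm}}
\newcommand{\dy}[2]{\begin{equation}\label{#1}\parbox[t]{0.85\textwidth}{#2}\end{equation}}

\begin{document}

\begin{center}
{\LARGE\bf Vertex models separate virtual links}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small {\bf Abstract.}
Schrijver characterized the virtual link invariants that are partition functions of vertex models, and asked whether they separate virtual links. We prove that they do. Hence every function on a finite set of virtual links is a linear combination of partition functions of R-matrices. The models come from exact factorizations of finite groups. The main tools are homomorphism counting, virtually special groups, and Xu's profinite rigidity theorem for hyperbolic 3-manifolds.}

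\section{Introduction and survey of results}

This paper continues the study of partition functions of virtual links begun by Schrijver \cite{Sch}. We first recall the setting.

A {\em virtual link diagram} (Kauffman \cite{Kau}) is a 4-regular graph, with vertexless loops allowed, in which each vertex carries a cyclic order of its edges and a choice of an opposite pair as over-going. Two diagrams are {\em isotopic} if Reidemeister moves turn one into the other. A {\em virtual link} is an isotopy class, and its components are called {\em knots}.

Write $[n]:=\{1,\ldots,n\}$, and let $\MM_n$ be the space of tensors $R\in(\oC^n)^{\otimes4}$ with $R_{ijkl}=R_{klij}$. These are {\em vertex models} in the sense of de la Harpe and Jones \cite{HJ}. The {\em partition function} of $R$ is
\begin{equation}
f_R(G):=\sum_{\phi:EG\to[n]}\ \prod_{v\in VG}R_{\phi(e_1)\phi(e_2)\phi(e_3)\phi(e_4)},
\end{equation}
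where $e_1,\ldots,e_4$ are the edges at $v$ in clockwise order, with $e_1,e_3$ over-going. Let $\VV_n\subseteq\MM_n$ be the variety of {\em R-matrices}, the solutions of the three tensor equations that express the Reidemeister moves.

Schrijver showed that the functions $f_R$ with $R\in\MM_n$ are the multiplicative functions that satisfy a family of determinantal identities. He also proved \cite[Theorem 5]{Sch}:
\dy{sch}{if $R\in\MM_n$ and $f_R$ is invariant under Reidemeister moves, then $f_R=f_{R'}$ for some $R'\in\VV_n$.}
Regts, Schrijver, and Sevenster \cite{RSS} sharpened his characterization in the real case. For graph parameters, Whistler \cite{Whi} characterized the super analogue by rank growth. These results tell which invariants are partition functions, but not how much such invariants can see. The paper \cite{Sch} ends by asking whether they distinguish any two nonisotopic diagrams. We answer this question.

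\thm{Theorem 1}{If $G$ and $H$ are nonisotopic virtual link diagrams, then $f_R(G)\neq f_R(H)$ for some $n$ and some $R\in\VV_n$.}

\thm{Corollary 1a}{If $G_1,\ldots,G_t$ are pairwise nonisotopic, then the vectors $(f_R(G_1),\ldots,f_R(G_t))$ with $R\in\bigcup_n\VV_n$ span $\oC^t$.}

\pf
We have $f_{R\otimes R'}=f_Rf_{R'}$, and the one-state model $R=1$ gives the constant function $1$. So the span is a unital subalgebra of $\oC^t$. By Theorem 1 it separates the coordinates.
\bx

Thus the Reidemeister moves generate all linear relations between diagrams that hold for every R-matrix. In the language of \cite{Sch}, the union of the varieties $\VV_n/O_n$ is Zariski dense in the space of all multiplicative virtual link invariants.

The closest earlier work concerns classical knots. Eisermann \cite{Eis} showed that his colouring polynomials are Yang-Baxter invariants, and Biswas and Singh \cite{BS} recently proved that they determine oriented knots in $S^3$. Darn\'e \cite{Dar} identified the quandle colouring numbers of a classical link with its profinite peripheral system. Like \cite{BS}, we rely on the theorem of Xu \cite{Xu2} on profinite completions of Kleinian groups (see also Hou \cite{Hou}). Section 6 follows the method of \cite{BS}.

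A virtual link lives in a thickened surface, and the difficulty is that partition functions do not know the surface. In Section 3 we construct vertex models that count representations of the link exterior, with one boundary condition at the top and a transversal one at the bottom. Section 4 shows that there are enough such representations when the surface is minimal. Section 5 recovers from the counts the profinite completion of the group of the exterior, together with all its boundary subgroups. Sections 6 and 7 turn this into a homeomorphism.

For standard facts we refer to \cite{AFW,Jac,Wal} on 3-manifolds and to \cite{Rib,RZ} on profinite groups and trees. A hat denotes profinite completion, and a bar denotes closure in it.

\section{Links in thickened surfaces}

Let $I=[0,1]$. Draw a diagram on a closed oriented surface $\Sigma$, possibly disconnected, so that it meets every component. This gives a link $L\subset\Sigma\times I$. Virtual links correspond to such links up to isotopy, orientation-preserving homeomorphisms of $\Sigma$, and surgery on $\Sigma$ away from the diagram, with empty components discarded \cite{CKS}.

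Suppose for the moment that $\Sigma$ is connected. Let $X$ be the exterior of $L$, and let $\pi:=\pi_1X$, based on a vertical segment that misses $L$. Let $A,B\le\pi$ be the groups of the {\em top} $\Sigma\times\{1\}$ and the {\em bottom} $\Sigma\times\{0\}$, joined to the base point along this segment. The projection $r:\pi\to\pi_1\Sigma$ is an isomorphism on $A$ and on $B$. Its kernel is normally generated by the meridians.

If the knots are oriented and numbered, knot $i$ has a meridian $m_i$ and a longitude $l_i$. We take $l_i$ to be the blackboard longitude times $m_i^{-w}$, where $w$ is the sum of the signs of the self-crossings of knot $i$. The sign conventions are such that $l_i$ is invariant under isotopy. The pair $(m_i,l_i)$ is defined up to simultaneous conjugation in $\pi$, and we fix a representative.

Call $L$ {\em reduced} if, among all representatives of its virtual link, $\Sigma$ has least total genus and, subject to this, most components (cf.\ Kuperberg \cite{Kup}). The parts of $L$ over the components of $\Sigma$ are then called {\em blocks}.

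For a block of genus $0$ we cap off the two spheres. Then $X$ is the exterior of a nonsplit link in $S^3$, and $A=B=1$. For a block of positive genus, $X$ is irreducible and has incompressible boundary. Moreover, $X$ contains no {\em vertical annulus}, that is, no incompressible annulus from the top to the bottom. Indeed, an essential sphere or a vertical annulus would allow us to lower the genus or to split off a component. By the annulus theorem,
\begin{equation}\label{disj}
A\cap xBx^{-1}=1\quad\text{for all }x\in\pi.
\end{equation}

In either case $X$ is aspherical, and $\pi$ is residually finite and good in the sense of Serre \cite{AFW}. We use goodness in the following form: an extension of $\pi$ by a finite module splits over a subgroup of finite index.

\section{Vertex models from factorized groups}

A {\em factorized group} is a finite group $D$ with subgroups $U,W$ such that $D=UW$ and $U\cap W=1$. Such groups give solutions of the Yang-Baxter equation (Weinstein and Xu \cite{WX}; Lu, Yan, and Zhu \cite{LYZ}), and Chang and Nelson \cite{CN} applied the related skew braces to virtual links. Reading $U$ and $W$ as boundary conditions for flat bundles is an idea from gauge theory (cf.\ \v Severa \cite{Sev}). The weights on longitudes below are in the spirit of \cite{Eis}.

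A {\em target} $\bD$ is a factorized group together with commuting pairs $(a_i,b_i)\in D^2$, for $i\in[k]$. Put $H_i:=\langle a_i,b_i\rangle$. Let $L$ be an oriented link with knots numbered $1,\ldots,k$. A {\em representation} of $L$ in $\bD$ consists of a homomorphism $\sigma:\pi\to D$ for each component of $\Sigma$, with
\begin{equation}\label{bc}
\sigma(A)\subseteq U,\qquad\sigma(B)\subseteq W,
\end{equation}
and of elements $x_1,\ldots,x_k\in D$ with
\begin{equation}
\sigma(m_i)=x_ia_ix_i^{-1},\qquad\sigma(l_i)=x_ib_ix_i^{-1}.
\end{equation}
Let $\hom(L,\bD)$ be the number of representations.

\thm{Theorem 2}{Suppose that $f_R(G)=f_R(H)$ for all $n$ and all $R\in\VV_n$. Let $L$ and $L'$ be reduced representatives of $G$ and $H$. Then they have the same number $k$ of knots, and these can be oriented and numbered so that $\hom(L,\bD)=\hom(L',\bD)$ for every target $\bD$.}

\pf
The model $R_{ijkl}=\delta_{ik}\delta_{jl}$ has partition function $n$ to the power the number of knots. This gives the first assertion.

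\medskip\noindent
I. {\em Colourings.}
A {\em colouring} of a diagram assigns a pair $(u_e,w_e)\in U\times W$ to each directed edge $e$, the reversed edge receiving $(u_e^{-1},w_e^{-1})$. At each vertex, with $e_1,\ldots,e_4$ directed outwards, we require
\begin{equation}\label{col}
u_{e_1}u_{e_2}u_{e_3}u_{e_4}=w_{e_1}w_{e_2}w_{e_3}w_{e_4}=w_{e_1}u_{e_2}w_{e_3}u_{e_4}=1.
\end{equation}
We claim that, on whichever surface the diagram is drawn, colourings correspond bijectively to systems of homomorphisms satisfying \eqref{bc}.

Such a system gives a principal $D$-covering $P$ of the exterior, with a principal $U$-subcovering $P_+$ over the top and a principal $W$-subcovering $P_-$ over the bottom. In a fibre, a $U$-orbit and a $W$-orbit meet in exactly one point. So every vertical segment that misses $L$ has exactly one lift running from $P_-$ to $P_+$. Hence the systems satisfying \eqref{bc} correspond to the isomorphism classes of triples $(P,P_+,P_-)$. Moreover, $P$ is canonically trivialized over $F\times I$ for each face $F$.

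Let $u_e$ and $w_e$ be the holonomies from the face on the left of $e$ to the face on its right, along paths above and below the link. They belong to $U$ and $W$, respectively. The equations \eqref{col} say that three loops around a vertex have trivial holonomy: one above both strands, one below both, and one between them. By van Kampen's theorem, these are the only conditions for gluing the trivial coverings over the faces. This proves the claim.

The meridian at $e$ has holonomy $u_ew_e^{-1}$, and this element determines $(u_e,w_e)$. Now push an oriented knot slightly to its left. At each passage through a vertex, the push-off crosses one edge of the other strand. It picks up a holonomy $t$, which can be read from the colours at that vertex and which conjugates the outgoing meridian to the incoming one. The product of the $t$'s is the holonomy of the blackboard longitude.

\medskip\noindent
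II. {\em The models.}
Fix a target, a set $J\subseteq[k]$, and for each $i$ a character $\chi_i$ of $H_i$ and a set of representatives for $D/H_i$. A {\em state} of a half-edge is a direction (in or out), a label $i\in J$, and one of the representatives $x$ for $D/H_i$. It gives the directed edge the colour $(u,w)$ with $uw^{-1}=xa_ix^{-1}$. Let $V$ be the linear space with the states as basis. Pairing $({\rm in},i,x)$ with $({\rm out},i,x)$ defines a nondegenerate symmetric bilinear form on $V$.

Define $R\in V^{\otimes4}$ as follows. The entry at four states is $0$ unless the colours satisfy \eqref{col} and each strand has one incoming and one outgoing half-edge, with a common label $i$ and with $x_{\rm in}^{-1}t\,x_{\rm out}\in H_i$. In that case the entry is the product of the two numbers $\chi_i(x_{\rm in}^{-1}t\,x_{\rm out})$. If both strands have the same label $i$, we multiply further by $\chi_i(a_i)^{-\epsilon}$, where $\epsilon$ is the sign of the crossing. This rule is invariant under a half turn. So in an orthonormal basis of $V$ we have $R\in\MM_n$, with $n=\dim V$.

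Along a knot, the colouring and the state of one edge determine all other states. Hence, by part I,
\begin{equation}\label{sum}
f_R(G)=\sum_{o,\lambda}c(o,\lambda)\sum_\sigma\prod_K\sum_x\chi_{\lambda(K)}\big(x^{-1}\sigma(l_K)x\big).
\end{equation}
Here $o$ ranges over the orientations, $\lambda$ over the maps from the set of knots to $J$, $\sigma$ over the systems satisfying \eqref{bc}, and $K$ over the knots. With $i=\lambda(K)$, the last sum is over the representatives $x$ with $\sigma(m_K)=xa_ix^{-1}$ and $x^{-1}\sigma(l_K)x\in H_i$. The factor $c(o,\lambda)$ is the product of the $\chi_i(a_i)^{-\epsilon}$ over the crossings of distinct knots with the same label.

Each Reidemeister move is an isotopy over a suitable surface, and the right-hand side of \eqref{sum} is invariant under isotopy. So, by \eqref{sch}, $f_R$ is the partition function of an R-matrix.

\medskip\noindent
III. {\em Extracting the counts.}
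Inclusion-exclusion over $J$ isolates the bijective $\lambda$, for which $c(o,\lambda)=1$. Next multiply by $\prod_i\chi_i(b_i)^{-1}$ and sum over all characters. This yields $\sum_\nu\hom(L^\nu,\bD)$, where $\nu$ ranges over the numberings and orientations of $L$. So this sum is the same for $L$ and $L'$.

Each function $\hom(L^\nu,\cdot)$ is a character of the monoid of targets under direct product. Distinct characters of a monoid are linearly independent. Hence $\hom(L^\nu,\cdot)=\hom(L'^{\nu'},\cdot)$ for some $\nu$ and $\nu'$.
\bx

\section{Admissible quotients}

Consider a block. For a finite quotient $Q$ of $\pi$, let $A_Q$ and $B_Q$ be the images of $A$ and $B$. Call $Q$ {\em admissible} if $A_Q\cap xB_Qx^{-1}=1$ for all $x\in Q$. Equivalently, $A_Q$ acts freely on $Q/B_Q$, and vice versa. Only admissible quotients can be embedded in a factorized group in accordance with \eqref{bc}. We therefore need a finite version of \eqref{disj}.

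We use the following case of a theorem of Shepherd \cite[Theorem 1.6]{She}.
\dy{shep}{Let $\Lambda$ be a virtually special cubulated hyperbolic group. Let $P_1,P_2$ be quasiconvex subgroups such that $P_1$ has finite intersection with each conjugate of $P_2$. Then there are a normal subgroup $\Lambda_0$ of finite index and a homomorphism $\rho:\Lambda_0\to P_1$ that is the identity on $P_1\cap\Lambda_0$ and is trivial on $xP_2x^{-1}\cap\Lambda_0$ for all $x\in\Lambda$.}
The hypothesis on $\Lambda$ holds for finitely generated virtually free groups and for convex cocompact Kleinian groups, with torsion allowed \cite{Ago,BW,Wis}.

\thm{Theorem 3}{For each block, every finite quotient of $\pi$ factors through an admissible one.}

\pf
We may assume that the genus $g$ is positive.

\medskip\noindent
I. {\em A reduction.}
It suffices to prove:
\dy{star}{there is a subgroup $B_0$ of finite index in $B$ such that, for each subgroup $A_1$ of finite index in $A$, some normal subgroup $N_1$ of finite index in $\pi$ satisfies $B_0\subseteq N_1$ and $A\cap N_1\subseteq A_1$.}
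Indeed, let $N$ be normal in $\pi$, of finite index $d$. Since $r$ is an isomorphism on $B$, we may shrink $N$ so that $B\cap N\subseteq B_0$. Put $A_0:=A\cap N$ and $A_1:=[A_0,A_0]A_0^d$. Take $N_1$ from \eqref{star}, and put $Q:=\pi/(N\cap N_1)$. Let $N_Q$ be the image of $N$ in $Q$. Then $B_Q\cap N_Q=1$. So $Q$ is admissible if every element of prime order in $A_Q$ belongs to $N_Q$.

Suppose that $a\in A\setminus N$ has prime order $p$ in $Q$. Then $p\mid d$. The group $\langle a\rangle A_0$ is an orientable surface group, so its abelianization is free. Its map onto $\langle a\rangle A_0/A_0\cong\oZ/p$ therefore lifts to a homomorphism $\theta$ to $\oZ$. Now $\theta(A_1)\subseteq p^2\oZ$, whereas $\theta(a^p)\notin p^2\oZ$. This contradicts $a^p\in A\cap N_1\subseteq A_1$.

\medskip\noindent
II. {\em Removing companions.}
Let $V_1,\ldots,V_s$ be disjoint compact connected regions in the interior of $\Sigma\times I$ that together contain $L$. Suppose that each $V_j$ is bounded by a torus $T_j$ that is incompressible in $X$. Let $X_0$ be the closure of their complement.

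There is a homomorphism $\theta_j:\pi_1V_j\to\oZ$ that is nonzero on $\pi_1T_j$. Its kernel on $\pi_1T_j$ is generated by a primitive element $\mu_j$. Fix a homomorphism $q_0$ from $\pi$ to a finite group. Let $\nu_j$ be the order of $q_0(\mu_j)$. By residual finiteness, we can make all $\nu_j$ as large as we please. Put
\begin{equation}
\Gamma:=\pi_1X_0/\langle\!\langle\mu_1^{\nu_1},\ldots,\mu_s^{\nu_s}\rangle\!\rangle.
\end{equation}

Let $q$ be a homomorphism from $\pi_1X_0$ to a finite group that factors through $\Gamma$. We claim that some normal subgroup of finite index in $\pi$ meets $\pi_1X_0$ precisely in the kernel of $(q,q_0)$.

Let $K_j$ and $K_j^0$ be the kernels of $(q,q_0)$ and of $q_0$ on $\pi_1T_j$. Both meet $\langle\mu_j\rangle$ in $\langle\mu_j^{\nu_j}\rangle$. Hence $K_j=K_j^0\cap\theta_j^{-1}(d_j\oZ)$ for some $d_j\ge1$. So the homomorphism $(q_0,\theta_j\bmod d_j)$ on $\pi_1(X\cap V_j)$ has the same kernel on $\pi_1T_j$ as $(q,q_0)$. The images of these homomorphisms form a tree of finite groups. Its fundamental group is a virtually free quotient of $\pi$, and so it has a finite quotient in which the vertex groups embed. This proves the claim.

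We deduce:
\dy{crit}{Suppose that $\Gamma$ has a quotient $\Lambda$ in which the images $P_1,P_2$ of $A,B$ satisfy the hypotheses of \eqref{shep}. Then \eqref{star} holds for those $A_1$ that contain the kernel of $A\to P_1$.}
To see this, let $B_0$ consist of the elements of $B\cap\ker q_0$ that map into $\Lambda_0$. Given $A_1$, with image $A_2$ in $P_1$, take the normal core of $\rho^{-1}(A_2)$ in $\Lambda$. It has finite index, contains $P_2\cap\Lambda_0$, and meets $P_1$ inside $A_2$. Now apply the claim to the quotient by this core.

\medskip\noindent
III. {\em The case $g\ge2$.}
Every torus in $\Sigma\times I$ bounds a solid torus or lies in a ball. Cut $X$ along a maximal family of disjoint nonparallel incompressible tori, and let $X_0$ be the piece containing the top. It also contains the bottom, and we are in the situation of part II. Each $\mu_j$ is null-homotopic in $\Sigma\times I$.

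The manifold $X_0$ is irreducible, is atoroidal, has incompressible boundary, and is not Seifert fibred. So every incompressible annulus in $X_0$ with both ends on the tori $T_j$ is boundary-parallel. Also, no annulus joins the top or the bottom to a curve $\mu_j$, since its other end would be essential in $\Sigma$.

Let $\cal O$ be the orbifold obtained by filling each $T_j$ along $\mu_j$, the core having cone order $\nu_j\ge4$. Its group is $\Gamma$. A 2-suborbifold with nonnegative Euler characteristic that meets the cores is a disc with one cone point or a sphere with at most two. By the previous paragraph, $\cal O$ therefore has no bad 2-suborbifolds, is irreducible and atoroidal, and has incompressible boundary.

By the orbifold theorem \cite{BLP}, the interior of $\cal O$ is hyperbolic. Its boundary is nonempty and contains no tori. So $\Gamma$ is isomorphic to a convex cocompact Kleinian group of infinite covolume, and its finitely generated subgroups are quasiconvex \cite{AFW,Thu}. The groups $A$ and $B$ embed in $\Gamma$.

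Suppose that $A$ meets a conjugate of $B$ nontrivially in $\Gamma$. Take a finite regular manifold cover $\wt{\cal O}$, with deck group $\Delta$. Then some component of the characteristic submanifold of $\wt{\cal O}$ meets both a lift of the top and a lift of the bottom. This submanifold can be chosen $\Delta$-invariant \cite{BoS,MS}. The component is an $I$-bundle or a solid torus. It is not all of $\wt{\cal O}$, because $\Delta$ acts freely on the boundary but not on the interior. So one of its frontier annuli runs from a lift of the top to a lift of the bottom.

The stabilizer of this annulus preserves its orientation and acts freely on each of its two boundary circles. Hence it acts freely on the annulus. So the annulus projects to an embedded annulus that misses the cores. This gives a vertical annulus in $X$, a contradiction. Now \eqref{crit}, with $\Lambda=\Gamma$, gives \eqref{star}.

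\medskip\noindent
IV. {\em The case $g=1$.}
Identify $A$ with $\pi_1\Sigma=\oZ^2$. Call a primitive vector $y$ {\em usable} if, for some $\nu\ge1$, \eqref{star} holds for those $A_1$ that contain $\nu y$. Two independent usable vectors $y,z$ give \eqref{star} in full. Indeed, if $d=e\,|\det(y,z)|$, then $(\oZ y+d\oZ^2)\cap(\oZ z+d\oZ^2)\subseteq e\oZ^2$.

The JSJ tori of $X$ that are incompressible in $\Sigma\times I$ can be taken horizontal. They cut $\Sigma\times I$ into layers. Filling in the knots outside one layer maps $\pi$ onto the group of that layer, and maps $A$ and $B$ isomorphically to its top and bottom groups. So we may apply part II to any single layer. We take for $X_0$ the JSJ piece that contains its top and bottom. Here $s\ge1$.

Suppose that $X_0$ is hyperbolic, and let $y$ be any primitive vector. Fill the top and the bottom along $y$ with cone order $\nu$, and fill each $T_j$ along $\mu_j$ with cone order $\nu_j$. If all these orders are large, Thurston's Dehn filling theorem \cite{Thu} gives a closed hyperbolic orbifold in which the cores are distinct closed geodesics. In its group $\Lambda$, the image of $A$ is $A/\langle\nu y\rangle$. The images of $A$ and $B$ stabilize axes that lie over different cores. So $y$ is usable by \eqref{crit}.

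Suppose next that $X_0$ is Seifert fibred, with fibre $y$. Then $\Lambda:=\Gamma/\langle\!\langle y\rangle\!\rangle$ is the group of a compact 2-orbifold of negative Euler characteristic. The groups $A$ and $B$ map onto the groups of two different boundary circles, the first with kernel $\langle y\rangle$. Again $y$ is usable by \eqref{crit}.

By \eqref{disj}, the pieces $X_0$ of the different layers cannot all be Seifert fibred with parallel fibres. So there are two independent usable vectors.
\bx

\section{From counts to profinite groups}

A subgroup of a factorized group need not be factorized. So the usual M\"obius inversion over subgroups (Lov\'asz \cite{Lov}) does not recover the image of $\pi$. We detect its orbits instead, by means of second cohomology.

Let $\sigma$ be a representation of a reduced link $L$ in a target $\bS$, with group $S$. Let $Z$ be a finite $S$-set. Let $\wt X$ be the associated covering, with fibre $Z$, of the disjoint union of the exteriors of the blocks. Put
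\begin{equation}
{\cal T}(Z):=\{(i,O)\mid i\in[k],\ O\text{ is an orbit of }H_i\text{ on }Z\}.
\end{equation}
This set does not depend on $\sigma$. Through $(i,O)\mapsto x_iO$, it indexes the boundary tori of $\wt X$ that lie over the knots. Call two elements {\em $\sigma$-equivalent} if their tori lie in the same component of $\wt X$.

\thm{Theorem 4}{Let $L,L'$ be reduced, oriented, and numbered, with $\hom(L,\cdot)=\hom(L',\cdot)$. For each representation $\sigma$ of $L$ in a target $\bS$ there is a representation $\sigma'$ of $L'$ in $\bS$ such that $\sigma$-equivalence and $\sigma'$-equivalence coincide on ${\cal T}(Z)$ for every finite $S$-set $Z$.}

\pf
I. {\em The choice of $\sigma'$.}
A {\em morphism} $\bD\to\bS$ of targets is a homomorphism that respects $U$, $W$, and the pairs $(a_i,b_i)$. By uniqueness of factorization, the fibre product of two targets over $\bS$ is again a target.

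Let $\ell_\sigma(\bD)$ be the number of lifts of $\sigma$ to representations in $\bD$. Then $\ell_\sigma$ is a character of the monoid of targets over $\bS$ under fibre product, and $\sum_\sigma\ell_\sigma=\hom(L,\cdot)$. By linear independence of characters, $\ell_\sigma=\ell_{\sigma'}$ for some representation $\sigma'$ of $L'$. This condition is symmetric in $\sigma$ and $\sigma'$. So it suffices to show that two distinct $\sigma$-equivalent elements $t_1,t_2\in{\cal T}(Z)$ are $\sigma'$-equivalent.

\medskip\noindent
II. {\em An extension of $\pi$.}
Let $\pi$ be the group of the block to which $t_1$ and $t_2$ belong, and let $C$ be the $S$-module $\oF_2^Z$. By Poincar\'e duality,
\dy{dual}{an $\oF_2$-valued function on the set of boundary components of $\wt X$ comes from $H^2(\wt X;\oF_2)$ if and only if it sums to $0$ on each component of $\wt X$.}
So there is a class $\xi$, supported over this block, with value $1$ on $t_1$ and $t_2$ and value $0$ on all other boundary components. As $X$ is aspherical, $\xi\in H^2(\pi;C)$. It defines an extension $\wt\pi$ of $\pi$ by $C$ that splits over $A$ and over $B$. Fix such splittings.

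By goodness, $\wt\pi$ has a normal subgroup $\wt N_0$ of finite index with $\wt N_0\cap C=1$. Choose a normal subgroup $N$ of finite index in $\pi$ that lies in $\ker\sigma$ and in the image of $\wt N_0$. Since $r$ is an isomorphism on $A$ and $B$, we can arrange that the splittings take $A\cap N$ and $B\cap N$ into $\wt N_0$. By Theorem 3, we can also arrange that $Q:=\pi/N$ is admissible.

Dividing $\wt\pi$ by the preimage of $N$ in $\wt N_0$ gives an extension $\wt Q$ of $Q$ by $C$. It contains subgroups $\wt A$ and $\wt B$ that map isomorphically to $A_Q$ and $B_Q$.

\medskip\noindent
III. {\em A target that carries the extension.}
Put $\Omega:=Q/B_Q$, with base point $\omega_0$. The group $A_Q$ acts freely on $\Omega$. So it lies in a regular subgroup $U_1\cong A_Q\times\oZ/e$ of $\Sym(\Omega)$, where $e$ is the number of orbits. Let $W_1$ be the stabilizer of $\omega_0$. Then $(\Sym(\Omega),U_1,W_1)$ is a factorized group.

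The group $C$ acts freely on $\wt Q/\wt B$, with quotient $\Omega$. Choose an $\wt A$-equivariant section that takes $\omega_0$ to $\wt B$. It identifies $\wt Q/\wt B$ with $C\times\Omega$. The action of $\wt Q$ on this set gives a homomorphism
\begin{equation}
\wt Q\longrightarrow E:=C^\Omega\rtimes(S\times\Sym(\Omega)),
\end{equation}
where $S$ acts on the values of functions $\Omega\to C$ and $\Sym(\Omega)$ acts on their arguments. It takes $C$ identically to the constant functions. It takes $\wt A$ and $\wt B$, respectively, into
\begin{equation}
U_E:=U\times U_1\quad\text{and}\quad W_E:=\{\varphi\in C^\Omega\mid\varphi(\omega_0)=0\}\rtimes(W\times W_1).
\end{equation}

Let $D:=E/C$. The groups $U_E$ and $W_E$ embed in $D$. Their images meet trivially, and the product of their orders is $|D|$. So they make $D$ a factorized group. The class $\zeta\in H^2(D;C)$ of the extension $E$ vanishes on both factors, and also on the evident subgroup $S\le D$.

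We lift $\sigma$ to $D$ as follows. On our block, use $\pi\to Q\to D$. On the other blocks, and for the elements $x_i$, use the inclusion $S\le D$. Call the resulting homomorphisms $\tau$. The pairs $(x_i^{-1}\tau(m_i)x_i,\ x_i^{-1}\tau(l_i)x_i)$ make $D$ into a target $\bD$ over $\bS$, and $\tau$ is a lift of $\sigma$. By construction, $\tau^*\zeta=\xi$.

Since $\ell_\sigma=\ell_{\sigma'}$, also $\sigma'$ has a lift $\tau'$ to $\bD$. The class $\tau'^*\zeta\in H^2(\wt X';\oF_2)$ vanishes over the tops and bottoms. Its value on the torus $(i,O)$ depends only on $\zeta$, on $O$, and on the $i$th pair of $\bD$, since inner automorphisms act trivially on cohomology. So this value is the same as for $\tau$: it is $1$ on $t_1$ and $t_2$, and $0$ elsewhere. By \eqref{dual}, $t_1$ and $t_2$ are $\sigma'$-equivalent.
\bx

\thm{Corollary 4a}{Under the hypothesis of Theorem 4, the blocks of $L$ and $L'$ define the same partition of $[k]$. For corresponding blocks there is an isomorphism $\Phi:\wh\pi\to\wh{\pi'}$ that takes $A$ into a conjugate of $\overline{A'}$, takes $B$ into a conjugate of $\overline{B'}$, and takes each pair $(m_i,l_i)$ to a conjugate of $(m_i',l_i')$.}

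\pf
The first assertion is Theorem 4 with $|Z|=1$. Fix a block, with index set $J$, and an admissible quotient $Q$ of its group $\pi$. Put
\begin{equation}
S:=\Sym(Q/B_Q)\times\Sym(Q/A_Q).
\end{equation}
Then $Q$ embeds in $S$, as $A_Q\cap B_Q=1$. Factorize the first factor as in part III above, and the second with the roles of $A,U$ and $B,W$ exchanged. Then $A_Q\subseteq U$ and $B_Q\subseteq W$. A subgroup of $Q$ that is $S$-conjugate into $W$ fixes a point of $Q/B_Q$, and so is $Q$-conjugate into $B_Q$. The same holds for $U$ and $A_Q$.

Let $\sigma$ be the map $\pi\to Q\le S$ on our block, and let it be trivial on the other blocks. Take $x_i:=1$ and $(a_i,b_i):=(\sigma(m_i),\sigma(l_i))$. Let $\sigma'$, with elements $x_i'$, be given by Theorem 4.

For $Z=S/Q$, the pairs $(i,\{Q\})$ with $i\in J$ form an equivalence class. So the corresponding component of $\wt X'$ is a covering of degree $1$. That is, all $x_i'$ with $i\in J$ lie in one coset $xQ$, and $\rho':=x^{-1}\sigma'x$ maps $\pi'$ into $Q$. For $Z=S$, corresponding components again have equal degrees. This gives $|\sigma'(\pi')|=|Q|$.

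Hence $\rho':\pi'\to Q$ is onto. It takes $A'$ and $B'$ into $Q$-conjugates of $A_Q$ and $B_Q$. It takes $(m_i',l_i')$ to a $Q$-conjugate of the image of $(m_i,l_i)$.

For each $Q$, the set of such $\rho'$ is finite and nonempty. By Theorem 3 and compactness, we obtain a surjection $\wh{\pi'}\to\wh\pi$ with the corresponding properties. By symmetry, there is such a surjection $\Phi:\wh\pi\to\wh{\pi'}$. Finitely generated profinite groups are Hopfian, so $\Phi$ is an isomorphism.
\bx

\section{Realizing boundary maps}

Let $Y$ and $Y'$ be compact connected orientable irreducible 3-manifolds whose boundaries are nonempty and consist of incompressible tori. Let $\Phi:\wh{\pi_1Y}\to\wh{\pi_1Y'}$ be an isomorphism. We use three known results.

The first is Xu's theorem \cite[Proposition 16.3]{Xu2}, combined with Mostow-Prasad rigidity:
\dy{xu}{if $Y$ and $Y'$ are hyperbolic, then $\Phi$ is induced by a homeomorphism, up to an inner automorphism of $\wh{\pi_1Y'}$.}
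The second is due to Wilton and Zalesskii \cite[Lemma 4.5]{WZ1}:
\dy{mal}{if $Y$ is hyperbolic, then the closures of the cusp groups form a malnormal family in $\wh{\pi_1Y}$.}
The third is due to Wilton and Zalesskii \cite{WZ2}, and to Wilkes \cite{Wil2} in the case with boundary (see also \cite{Xu1}):
\dy{jsj}{$\Phi$ induces an equivariant isomorphism between the profinite Bass-Serre trees of the JSJ decompositions, which preserves the type (hyperbolic or Seifert) of the pieces. The stabilizers are the profinite completions of the groups of the pieces and of the tori.}

Biswas and Singh \cite{BS} proved the next theorem for knot exteriors. The treatment of the Seifert pieces goes back to Wilkes \cite{Wil1} and Xu \cite{Xu1}.

\thm{Theorem 5}{Suppose that $Y$ and $Y'$ contain no Klein bottle. Let $T\mapsto T'$ be a bijection between their boundary tori. Suppose that on each $\pi_1T$, the map $\Phi$ agrees up to conjugation with an isomorphism $\psi_T:\pi_1T\to\pi_1T'$. Then some homeomorphism $Y\to Y'$ takes each $T$ to $T'$ and induces $\psi_T$.}

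\pf
If one of the manifolds is a thickened torus, then both groups are abelian and the assertion is clear. Otherwise every Seifert piece has an orientable base of negative orbifold Euler characteristic.

In the completed group of a piece, the closure of one boundary group is never conjugate into the closure of another. For hyperbolic pieces this is \eqref{mal}. For a Seifert piece, pass to a finite regular cover of the base that is a surface with at least three boundary circles; any two of these are independent in homology. It follows that the closure of a boundary group of $Y$ fixes no edge of the tree. Hence it fixes exactly one vertex, and the same holds in $Y'$.

So \eqref{jsj} gives a correspondence between the pieces and between the tori, with the following data. For each piece $P$ there is an isomorphism $\Phi_P:\wh{\pi_1P}\to\wh{\pi_1P'}$. For each JSJ torus $T$ there is an isomorphism $\psi_T:\wh{\pi_1T}\to\wh{\pi_1T'}$. On each boundary torus $T$ of $P$, the map $\Phi_P$ agrees with $\psi_T$ up to conjugation in $\wh{\pi_1P'}$.

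Call $T$ {\em integral} if $\psi_T$ takes $\pi_1T$ onto $\pi_1T'$. The boundary tori of $Y$ are integral. It suffices to find, for each piece $P$, a homeomorphism $P\to P'$ that induces the maps $\psi_T$. These homeomorphisms then agree up to isotopy on the JSJ tori, and can be glued. For a hyperbolic piece, \eqref{xu} and \eqref{mal} give such a homeomorphism. In particular, all its boundary tori are integral.

Let $P$ be a Seifert piece. Its group has a presentation with central fibre $h$ and relations
\begin{equation}
d_j^{\alpha_j}h^{\beta_j}=1,\qquad\prod_e[y_e,z_e]\prod_ic_i\prod_jd_j=1,
\end{equation}
the boundary groups being the $\langle c_i,h\rangle$. The quotient $F$ by $\langle h\rangle$ is a free product of at least two cyclic groups, its finite factors being the $\langle d_j\rangle$. So $\wh F$ has trivial centre, and each finite subgroup of $\wh F$ is conjugate into some $\langle d_j\rangle$. Hence $\Phi_P(h)=h'^{\lambda}$ for a unit $\lambda\in\wh\oZ$. Moreover, the two bases have the same cone orders and the same number of boundary circles, and therefore the same genus.

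Modulo the fibre, $\Phi_P$ takes each $c_i$ and each $d_j$ to a conjugate of a power of $c_i'$ and $d_j'$, respectively. In the abelianization of $F'$, the only relations are $\alpha_jd_j'=0$ and $\sum c_i'+\sum d_j'=0$. So all the exponents can be taken equal to a single unit $\mu\in\wh\oZ$. Thus, up to conjugacy,
\begin{equation}
\Phi_P(c_i)=c_i'^{\mu}h'^{n_i},\qquad\Phi_P(d_j)=d_j'^{\mu}h'^{e_j},
\end{equation}
with $n_i,e_j\in\wh\oZ$, the first formula describing $\psi_T$. Since $h'$ has infinite order in $H_1(P')$, we get
\begin{equation}\label{seif}
\sum_in_i+\sum_je_j=0,\qquad\alpha_je_j=\mu\beta_j'-\lambda\beta_j.
\end{equation}

If one boundary torus of $P$ is integral, then $\lambda,\mu\in\{1,-1\}$. In that case every torus between $P$ and a Seifert piece is integral as well. To see this, write the fibre on the other side as $c_i^ah^b$, with $a\neq0$, and its counterpart as $c_i'^{a'}h'^{b'}$. For some unit $\kappa\in\wh\oZ$ we have
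\begin{equation}
\mu a=\kappa a',\qquad an_i+\lambda b=\kappa b'.
\end{equation}
The first equation gives $|a|=|a'|$ and $\kappa=\pm1$. The second then gives $an_i\in\oZ$, and so $n_i\in\oZ$. As $Y$ is connected and has nonempty boundary, it follows that all tori are integral.

So in every Seifert piece all $n_i$ are integers, and by \eqref{seif} so are all $e_j$. Reorienting the fibre and the base of $P'$, we may assume that $\lambda=\mu=1$. By the first equation of \eqref{seif}, we can change the section of $P'$ so that $c_i'$ and $d_j'$ become $c_i'h'^{n_i}$ and $d_j'h'^{e_j}$. By the second, we then have $\beta_j'=\beta_j$. So the Seifert invariants of $P$ and $P'$ agree, and there is a homeomorphism that takes each $(c_i,h)$ to $(c_i',h')$.
\bx

\section{Proof of Theorem 1}

Suppose that $f_R(G)=f_R(H)$ for all R-matrices $R$. By Theorem 2 and Corollary 4a, it suffices to show that two blocks $L\subset\Sigma\times I$ and $L'\subset\Sigma'\times I$ with an isomorphism $\Phi$ as in Corollary 4a represent the same virtual link. Let $k$ now be their number of knots. Killing the meridians, $\Phi$ induces an isomorphism $\varphi:\wh{\pi_1\Sigma}\to\wh{\pi_1\Sigma'}$. So $\Sigma$ and $\Sigma'$ have the same genus $g$.

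Let first $g=0$. If one of the blocks is the unknot, then both groups are cyclic, and so both blocks are the unknot. Otherwise Theorem 5 gives a homeomorphism of the exteriors that preserves all meridians and longitudes. It preserves orientation and extends to $S^3$. So $L$ and $L'$ are isotopic.

Let now $g\ge1$.

\medskip\noindent
I. {\em Closing up.}
Put $d:=4g+3$. For $t\in\oZ$, let $L_t$ be the translate of $L$ in the {\em layer} $\Sigma\times[t,t+1]$. Call the surfaces $\Sigma\times\{t\}$ {\em levels}. Let $Y$ be the exterior of $L_0\cup\cdots\cup L_{d-1}$ in $\Sigma\times(\oR/d\oZ)$, and define $Y'$ similarly.

These manifolds are irreducible and have incompressible toral boundary. They contain no Klein bottle. Indeed, a Klein bottle in the irreducible manifold $\Sigma\times S^1$ would either be $\pi_1$-injective or carry the whole fundamental group, and both are impossible.

The group $\pi_1Y$ is the fundamental group of a cycle of $d$ copies of $\pi$. The edge groups are $\pi_1\Sigma$, and the edge maps are $\alpha:=(r|_A)^{-1}$ and $\beta:=(r|_B)^{-1}$. Since $r'\Phi=\varphi r$, and since $\Phi(A)$ lies in a conjugate of $\overline{A'}$, the maps $\Phi\alpha$ and $\alpha'\varphi$ differ by an inner automorphism. The same holds for $\beta$. So $\Phi$ and $\varphi$ assemble to an isomorphism $\wh{\pi_1Y}\to\wh{\pi_1Y'}$ that is conjugate to $\Phi$ on each vertex group.

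By Theorem 5, there is a homeomorphism $Y\to Y'$ that preserves the meridian and longitude of every knot. It extends to an orientation-preserving homeomorphism
\begin{equation}
\eta:\Sigma\times(\oR/d\oZ)\to\Sigma'\times(\oR/d\oZ)
\end{equation}
that takes each knot of each $L_t$ to the corresponding knot of $L_t'$.

\medskip\noindent
II. {\em Unwinding.}
Let $F_t:=\eta(\Sigma\times\{t\})$. After an isotopy in $Y'$, these incompressible surfaces meet the levels transversally in essential curves. So each component of the intersection of $F_t$ with a layer has nonpositive Euler characteristic. A component that meets both ends of the layer is not an annulus, as $X'$ has no vertical annulus. Hence there are at most $2g-2$ such components.

Since $d>2g-2$, no loop in $F_t$ winds around $\oR/d\oZ$. So $\eta$ lifts to a homeomorphism $\wt\eta:\Sigma\times\oR\to\Sigma'\times\oR$. Each surface $\wt\eta(\Sigma\times\{t\})$ is connected, so it meets at most $2g-1$ levels. Hence it lies within $2g$ consecutive layers.

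The region $\wt\eta(\Sigma\times[t,t+2])$ is bounded by two such surfaces, each of which separates the two ends. It contains exactly $2k$ knots, so it contains at most two complete layers. Therefore it lies within $4g+2=d-1$ consecutive layers.

The knots of $\wt\eta(L_t)$ lie in layers congruent to $t$ modulo $d$, and those of $\wt\eta(L_{t+1})$ lie in layers congruent to $t+1$. It follows that $\wt\eta(L_t)=L_u'$ and $\wt\eta(L_{t+1})=L_{u+1}'$ for some $u$. As this holds for every $t$, the map $\wt\eta$ preserves the ends.

By Waldhausen \cite{Wal}, $\wt\eta$ is isotopic to the product of an orientation-preserving homeomorphism $\Sigma\to\Sigma'$ with the identity of $\oR$. It takes $L$ to a translate of $L'$. So $L$ and $L'$ represent the same virtual link.
\bx

The proof also shows that $\hom(L,\cdot)$ is a complete invariant of oriented virtual links with numbered knots.

Our R-matrices are complex, as in the question of \cite{Sch}. Their entries are $0$ or roots of unity in the basis of states, but that basis is not orthonormal. We do not know whether Theorem 1 remains true if $R$ is required to be real in an orthonormal basis.

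\end{document}
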